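\documentclass[aps,reprint,prl,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{A tight temporal witness of non-classicality for bio-polymers of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference in the light re-emitted by a bio-polymer has been proposed as evidence that its exciton is non-classical, provided that energy is exactly conserved. We replace this test by an optimal inequality that tolerates violations of the conservation law. Any local classical mediator, with arbitrary size, memory and back-reaction, produces a fringe amplitude no larger than the variance of its energy imbalance. We then analyse the collision model of exciton transfer, previously treated perturbatively, at arbitrary length and coupling. With a Markovian environment the fringe amplitude decays at least exponentially along the polymer. With a finite non-Markovian environment it reaches a length-independent value on a finite fraction of all the bonds of a long polymer, for arbitrary disorder and even at infinite temperature.
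\end{abstract}
\maketitle

\section{Introduction}

Nothing in quantum theory confines it to small systems, and the molecules of living matter are a natural place to ask how far its characteristic effects extend. Energy transfer by excitons is a much-studied case. The evidence is hard to interpret, because coupled classical oscillators can imitate coherent transfer \cite{briggs}. A witness of non-classicality addresses this difficulty by using a quantum probe to test a whole class of classical models at once \cite{bose,mv17,krisnanda}.

Di Pietra, Vedral and Marletto \cite{dvm} proposed such a test for a bio-polymer, based on the temporal witness of Ref.~\cite{dm}. A photon is absorbed at one end of the polymer. If it is re-emitted in a superposition of positions, and energy is conserved, the exciton is declared non-classical. They illustrated the test with a qubit collision model. Two questions remain.

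The first is which classical models are excluded. References~\cite{dvm,dm}, and the later version based on temporal Bell inequalities \cite{temporalbell}, assume exact conservation. The variable of their classical mediator is a constant of the motion, so this mediator cannot even absorb the photon. Reference~\cite{fmv} assumes conservation only on average, but forbids the probe from controlling the mediator. Stochastic models with back-reaction also lie outside the recent no-go argument of Ref.~\cite{mv26}. None of these works says how accurate the conservation law has to be.

The second question is whether the signal survives in a macroscopic polymer. The calculation of Ref.~\cite{dvm} is of first order in each transfer step, and in the non-Markovian case it is limited to three monomers. A related model has since been studied numerically, again with three monomers \cite{rijavec}.

Here we answer both questions. We find the exact trade-off between the interference that a classical mediator produces and the amount by which it violates energy conservation (Theorem~\ref{th:witness}). We obtain the coherence between any two monomers of the Markovian model in closed form, and show that the signal is confined near the input (Theorem~\ref{th:markov}). For the non-Markovian model we prove a lower bound on the signal that does not depend on the length of the polymer (Theorem~\ref{th:memory}).

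Quantitative witnesses exist in other settings. Those of Refs.~\cite{krisnanda,ganardi,raia} use the growth of entanglement or other correlations between two probes. Those of Refs.~\cite{lami,fengvedral} need no entanglement, but use an ensemble of coherent inputs, or a population-preserving mediator with independently characterised noise. Ours uses one input of sharp energy and no model of the noise. Its closest antecedent is the observation of Verstraete and Cirac that, under a superselection rule, some separable states cannot be prepared locally \cite{vc,svc}. This is essentially the case of exact conservation in Theorem~\ref{th:witness}. Our proof of the general case borrows the variance argument of separability criteria \cite{hofmann,toth}, and the use of uncertainty relations to quantify the restrictions imposed by conservation laws \cite{ozawa}.

\section{Temporal witness with imperfect conservation}

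As in Ref.~\cite{dvm}, a mediator $M$ is \textit{classical} if all its variables are compatible, so that they are functions of a single variable $x$. The probe consists of $N$ photon modes of equal frequency, one for each monomer. The photon energy is our unit of energy, and $\sigma_j=\ket{0}\bra{1}$ acts on mode $j$.

\textit{The need for locality}.--
Conservation alone does not make delocalisation a witness, because all positions of the photon have the same energy. If $M$ is a bit, the Hamiltonian
\begin{equation}
(\sigma_1^\dagger\sigma_2+\sigma_2^\dagger\sigma_1)\,Z_M
\label{eq:bs}
\end{equation}
conserves both the photon number and $Z_M$, and involves only one variable of $M$. For $Z_M=1$ it nevertheless takes $\ket{10}$ to $(\ket{10}-i\ket{01})/\sqrt2$. The inference of Ref.~\cite{dvm} therefore needs the further assumption that distant modes are not coupled directly. Their model satisfies it, and we now make it explicit.

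\textit{Classical mediators}.--
Cut the polymer between monomers $\ell$ and $\ell+1$. Each side, $A$ or $B$, comprises its photon modes and any other local degrees of freedom, such as monomers, vibrations and lost light. Both sides may be arbitrary quantum systems. The energy of $A$ is $H_A=n_A+H_A'$, where $n_A$ counts its probe photons and $H_A'$ acts on the remainder, and likewise for $B$. The mediator $M$ is whatever connects the two sides. A \textit{classical model} of the cut assigns an energy $E(x)$ to $M$ and satisfies two conditions.

(i) The initial state is a mixture of product states in which $x$, $H_A$ and $H_B$ are all sharp. A photon in mode 1, with each side otherwise in a thermal state, is an example.

(ii) The evolution consists of any number of steps, each involving $M$ and one side. In a step, $x$ changes to $x'$ while that side undergoes a completely positive map $\Lambda_{x'|x}$, with $\sum_{x'}\Lambda_{x'|x}$ trace-preserving. The maps may differ from step to step.

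The mediator may thus measure either side, absorb and emit energy, keep records and apply feedback. For continuous $x$, sums are to be read as integrals.

We impose no conservation law. Instead we define the \textit{energy imbalance} $\Delta$ of a run as the result of measuring $H_A+H_B+E(x)$ at its end, minus the initial value of this quantity. We write
\begin{equation}
\delta^2=\Var(\Delta).
\end{equation}
Exact conservation gives $\delta=0$, as in incoherent hopping with resonant absorption and emission. Energy dissipated within a side does not contribute to $\Delta$. If conservation fails with probability at most $p$, and by at most $g$ quanta, then $\delta^2\le pg^2$.

\textit{The fringe amplitude}.--
Call an operator $L$ on the photon modes of one side \textit{admissible} if it lowers the photon number by one, and
$L(\theta)=e^{i\theta}L+e^{-i\theta}L^\dagger$ has norm at most 1 for every $\theta$. The \textit{fringe amplitude} of the emitted light across the cut is
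\begin{equation}
V_\ell=\sup\,2\,|\av{L_A^\dagger L_B}|,
\end{equation}
where the supremum is over admissible pairs.

We shall use two choices. One is $L=\sigma_j$. The other is $L=\ket{\mathrm{vac}}\bra{\phi}$, with $\phi$ a one-photon state. For the latter, let $P_\pm$ be the probability per run that exactly one photon is emitted and is found in $(\phi_A\pm e^{i\theta}\phi_B)/\sqrt2$. Then $2|\av{L_A^\dagger L_B}|$ is the amplitude with which $P_+-P_-$ oscillates as $\theta$ varies.

\begin{theorem}\label{th:witness}
Every classical model of the cut $\ell$ satisfies
\begin{equation}
V_\ell\le\min\{\delta^2,\tfrac12\}.
\label{eq:witness}
\end{equation}
For every $\delta\ge0$ there is a classical model, with $\Delta$ of zero mean, that attains the bound.
\end{theorem}

\begin{proof}
Let the history $h$ list the initial product state and the successive values of $x$. By (ii), the state of the two sides conditioned on $h$ is a product $\rho_A^h\otimes\rho_B^h$. Put $z_A^h=\Tr\rho_A^hL_A$ and $z_B^h=\Tr\rho_B^hL_B$. Writing $\mathbb E$ for the average over histories, we have
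\begin{equation}
2|\av{L_A^\dagger L_B}|=2\big|\mathbb E\,\overline{z_A^h}z_B^h\big|
\le\mathbb E\big(|z_A^h|^2+|z_B^h|^2\big).
\label{eq:product}
\end{equation}
For each $h$, choose $\theta$ so that $L_A(\theta+\pi/2)$ has mean $2|z_A^h|$ in $\rho_A^h$. Admissibility gives $|z_A^h|\le1/2$. The same holds for $B$, which proves the bound $1/2$.

Next, $[H_A,L_A(\theta)]=iL_A(\theta+\pi/2)$. Robertson's uncertainty relation in the state $\rho_A^h$ gives
\begin{equation}
|z_A^h|^2\le\Var_h(H_A)\Var_h\big(L_A(\theta)\big)\le\Var_h(H_A),
\end{equation}
and similarly for $B$. The history fixes the initial total energy and the final energy of $M$. Given $h$, the final energies of $A$ and $B$ are independent. Hence
\begin{equation}
\Var_h(H_A)+\Var_h(H_B)=\Var(\Delta\,|\,h).
\end{equation}
The law of total variance gives $\mathbb E\Var(\Delta\,|\,h)\le\delta^2$. With Eq.~\eqref{eq:product}, this proves Eq.~\eqref{eq:witness}.

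To attain the bound, let $M$ absorb the photon and then prepare one mode on each side in $\sqrt{1-p}\,\ket0+\sqrt p\,\ket1$. Let the energy of $M$ change in total by $1-2p$. Then $\Delta=n_A+n_B-2p$ has zero mean, and
\begin{equation}
2|\av{\sigma_A^\dagger\sigma_B}|=2p(1-p)=\delta^2.
\label{eq:saturate}
\end{equation}
This covers $0\le\delta^2\le1/2$. For larger $\delta$, take $p=1/2$ and add independent zero-mean noise to the energy of $M$.
\end{proof}

An observed amplitude $V_\ell$ therefore excludes every classical model of that cut with $\delta^2<V_\ell$.

\section{The qubit model at arbitrary length}

We now evaluate $V_\ell$ in the model of Ref.~\cite{dvm}. The polymer is a chain of $N\ge2$ qubits, and every step below conserves the total number of excitations.

\textit{Absorption}.--
The photon is swapped into the first monomer, leaving the chain in $\ket{10\dots0}$.

\textit{Transfer and decoherence}.--
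There are $N$ iterations. In iteration $k$, the monomers $1,\dots,N$ first collide in turn with the reservoir qubits $1,\dots,R$, which start maximally mixed. Each collision is the partial swap of the quantum homogeniser \cite{ziman},
\begin{equation}
P=c\,\mathbf I+is\,S,\qquad c=\cos\eta,\quad s=\sin\eta,
\end{equation}
where $S$ is the swap and $0\le\eta\le\pi/2$. Then, if $k<N$, monomers $k$ and $k+1$ undergo the gate $G_k=e^{-itH_k}$, with
\begin{equation}
H_k=\tfrac{J_k}{2}(X_kX_{k+1}+Y_kY_{k+1})-B_kZ_k-B_{k+1}Z_{k+1}.
\end{equation}
The real parameters $J_k$, $B_k$ and $t$ are arbitrary. The gate moves an excitation across the bond with probability
\begin{equation}
\tau_k=\frac{J_k^2}{\Omega_k^2}\sin^2\Omega_kt,\qquad
\Omega_k^2=J_k^2+(B_k-B_{k+1})^2,
\end{equation}
understood as zero if $J_k=0$. We set $G_N=\mathbf I$ and $\tau_N=0$.

A \textit{Markovian} reservoir is reset before it meets each monomer. A \textit{non-Markovian} reservoir is never reset.

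\textit{Emission}.--
Each monomer is swapped with its own empty photon mode, so the light inherits the state of the chain. Reference~\cite{dvm} does this after the last iteration. We allow emission after any iteration $K\le N$, and write $V_\ell(K)$ for the resulting fringe amplitude.

\subsection{Markovian and non-Markovian environments}

\begin{theorem}\label{th:markov}
Let the reservoir be Markovian, and put $\lambda=\cos^{2R}\eta$. For $j<m\le K$,
\begin{align}
|\av{\sigma_j^\dagger\sigma_m}|={}&\lambda^{2(K-j)}\sqrt{(1-\tau_j)(1-\tau_m)}\nonumber\\
&\times\prod_{i=1}^{j-1}\tau_i\;\prod_{i=j}^{m-1}\lambda^i\sqrt{\tau_i}.
\label{eq:exact}
\end{align}
For $m=K+1$ the same formula holds without the factor $\sqrt{1-\tau_m}$, and for $m>K+1$ the coherence vanishes. Moreover, for all $N$, $K$ and $\ell$,
\begin{equation}
V_\ell(K)\le(\ell+1)\lambda^\ell.
\label{eq:decay}
\end{equation}
\end{theorem}

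The derivation is in Appendix A. The decay rate in Eq.~\eqref{eq:decay} is optimal: if $\tau_i=1$ for $i<\ell$ and $\tau_\ell=1/2$, Eq.~\eqref{eq:exact} gives $V_\ell(\ell)\ge\lambda^\ell$.

The non-Markovian model is an interacting problem with up to $R+1$ excitations, and we treat it by inequalities. For $0<\eta<\pi/2$, define real numbers $\beta_n$ and $\gamma>0$ by
\begin{equation}
\Big(\frac{c-w}{1-cw}\Big)^{R}=\sum_{n\ge0}\beta_nw^n,\quad
\gamma^2=\max_n(\beta_n^2+\beta_{n+1}^2).
\label{eq:beta}
\end{equation}
This function has modulus 1 on the unit circle, so $\sum_n\beta_n^2=1$. It has a pole at $1/c$, so infinitely many $\beta_n$ are non-zero. Hence $\gamma<1$. Put
\begin{align}
v&=\frac{1+c}{1-c},&\epsilon&=\frac{1-\gamma}{6},\nonumber\\
\kappa&=2^{-R}\sqrt\epsilon,&N_0&=\frac{2^R}{\epsilon}\big[Rv(1+\tfrac R2)+1\big].
\end{align}
These constants depend only on $R$ and $\eta$.

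\begin{theorem}\label{th:memory}
Let the reservoir be non-Markovian, with $R\ge1$ and $0<\eta<\pi/2$. The following hold for every $N$ and every choice of $J_k$, $B_k$ and $t$.

(a) There is a set of at most $N_0$ exceptional iterations such that, of any two consecutive iterations outside this set, at least one has $\max_\ell V_\ell(K)\ge\kappa$.

(b) The number of cuts $\ell$ with $\max_KV_\ell(K)\ge\kappa$ is at least
\begin{equation}
\frac{\lfloor N/2\rfloor-N_0}{4v(Rv+3)}.
\label{eq:cuts}
\end{equation}
\end{theorem}

The derivation is in Appendix B. It retains all correlations between the chain and the reservoir.

\section{Discussion}

Theorem~\ref{th:witness} identifies the quantity that an experiment should record. The model of Eq.~\eqref{eq:saturate} behaves as a classical oscillator that absorbs a photon and radiates a weak wave. If only its one-photon events are kept, its fringes have unit visibility for every $0<p<1$, although $\delta$ can be arbitrarily small. Post-selected visibility is therefore no witness once the conservation law has any tolerance. The amplitude per run remains one. The same model shows that conservation on average is not a sufficient assumption.

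The witness can succeed when the light is not entangled. In the Markovian model, the last iteration depolarises each qubit with parameter $\lambda$. For $\lambda\le1/3$ this channel is entanglement-breaking \cite{ruskai}, so the light emitted at $K=N$ is fully separable. Yet Eq.~\eqref{eq:exact} gives $V_\ell(N)>0$ at every cut, provided that $\lambda>0$ and $0<\tau_k<1$ for all $k<N$. All classical models with sufficiently small $\delta$ are still excluded. In contrast to Ref.~\cite{temporalbell}, the polymer need not be prepared in a superposition of energies.

Equation~\eqref{eq:exact} can be compared with the perturbative state of Ref.~\cite{dvm}. For $N=R=3$, after two transfers, it gives factors $\cos^{18}\eta$ for the pair $(1,2)$ and $\cos^{30}\eta$ for the pair $(1,3)$, in agreement with that state. For a long chain, the end-to-end coherence at $K=N$ is proportional to $\lambda^{(N-1)(N+4)/2}$. It thus decays as a Gaussian in the length.

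The two environments differ qualitatively at large $N$. Fix $0<\eta<\pi/2$ and a tolerance $0<\delta^2<\kappa$. With a Markovian reservoir, Eq.~\eqref{eq:decay} allows the witness to certify only a bounded number of cuts near the input, however long the polymer is. With a non-Markovian reservoir, the number of cuts it certifies grows linearly with $N$. By Theorem~\ref{th:memory}(a), the signal also persists in time: it appears in any $2\lfloor N_0\rfloor+2$ consecutive iterations, including the last ones.

For three monomers, Ref.~\cite{dvm} found that memory matters only at strong coupling. Our results show that the limits of weak coupling and large length do not commute. In a sufficiently long polymer, memory is decisive at every $0<\eta<\pi/2$. This range cannot be enlarged, since for $t=0$ and $\eta\in\{0,\pi/2\}$ no coherence is created.

As an example, take $R=3$ and $\eta=\pi/3$. The first four $\beta_n$ are $1/8$, $-9/16$, $9/16$ and $9/32$. Together with $\sum_n\beta_n^2=1$, they give $\gamma^2=81/128$, so $\kappa>0.023$. The Markovian amplitude is already below $10^{-17}$ at the tenth bond. We have not optimised the constants. Here $N_0\approx5.5\times10^3$, so Eq.~\eqref{eq:cuts} becomes informative at about $1.1\times10^4$ monomers.

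The proof exposes the mechanism. A finite reservoir releases its thermal excitations into a long chain and is then almost always empty. From then on it carries amplitude coherently from one monomer to another. Because it touches both sides of each cut, it is part of the mediator. What is certified is therefore the non-classicality of the exciton and the shared reservoir together, and indeed Theorem~\ref{th:memory} holds even for $t=0$. The factor $2^{-R}$ is the probability that the reservoir starts empty. If each of its qubits is instead excited with probability $q<1$, the proof holds with $2^{-R}$ replaced by $(1-q)^R$ and $R/2$ by $qR$.

\section{Conclusions}

A local classical mediator can produce a fringe amplitude $V$ only by violating energy conservation with variance at least $V$, and this bound is optimal. The temporal witness thereby extends to mediators that absorb, measure and re-emit the probe, and to conservation laws of finite accuracy.

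In the collision model of exciton transfer, a reservoir without memory confines the signal to a bounded region. A finite reservoir with memory sustains a length-independent signal on a finite fraction of the bonds of a macroscopic polymer.

The tolerance $\delta$ must be supplied by the classical theory under test, or bounded independently. Theorem~\ref{th:memory} does not guarantee a signal at a cut and an emission time prescribed in advance. Its bound also weakens as the reservoir grows. Whether a comparable bound holds when the reservoir grows with the polymer is an open question, and an important one for applications to real molecules.

\begin{thebibliography}{99}
\bibitem{briggs} J. S. Briggs and A. Eisfeld, Phys. Rev. E \textbf{83}, 051911 (2011).
\bibitem{bose} S. Bose \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 240401 (2017).
\bibitem{mv17} C. Marletto and V. Vedral, Phys. Rev. Lett. \textbf{119}, 240402 (2017).
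\bibitem{krisnanda} T. Krisnanda, M. Zuppardo, M. Paternostro and T. Paterek, Phys. Rev. Lett. \textbf{119}, 120402 (2017).
\bibitem{dvm} G. Di Pietra, V. Vedral and C. Marletto, \textit{Temporal witnesses of non-classicality in a macroscopic biological system}, arXiv:2306.12799.
\bibitem{dm} G. Di Pietra and C. Marletto, arXiv:2205.00198.
\bibitem{temporalbell} G. Di Pietra, G. Bhole, J. Eaton, A. J. Baldwin, J. A. Jones, V. Vedral and C. Marletto, arXiv:2506.15474.
\bibitem{fmv} T. Feng, C. Marletto and V. Vedral, arXiv:2311.08971.
\bibitem{mv26} C. Marletto and V. Vedral, arXiv:2608.17688.
\bibitem{rijavec} S. Rijavec and G. Di Pietra, arXiv:2405.10685.
\bibitem{ganardi} R. Ganardi, E. Panwar, M. Pandit, B. Wo{\l}oncewicz and T. Paterek, arXiv:2303.12428.
\bibitem{raia} S. Raia, G. Di Pietra and C. Marletto, arXiv:2410.00824.
\bibitem{lami} L. Lami, J. S. Pedernales and M. B. Plenio, Phys. Rev. X \textbf{14}, 021022 (2024).
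\bibitem{fengvedral} T. Feng and V. Vedral, arXiv:2611.12229.
\bibitem{vc} F. Verstraete and J. I. Cirac, Phys. Rev. Lett. \textbf{91}, 010404 (2003).
\bibitem{svc} N. Schuch, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. \textbf{92}, 087904 (2004).
\bibitem{hofmann} H. F. Hofmann and S. Takeuchi, Phys. Rev. A \textbf{68}, 032103 (2003).
\bibitem{toth} G. T\'oth, C. Knapp, O. G\"uhne and H. J. Briegel, Phys. Rev. Lett. \textbf{99}, 250405 (2007).
\bibitem{ozawa} M. Ozawa, Phys. Rev. Lett. \textbf{88}, 050402 (2002).
\bibitem{ziman} M. Ziman \textit{et al.}, Phys. Rev. A \textbf{65}, 042105 (2002).
\bibitem{ruskai} M. B. Ruskai, Rev. Math. Phys. \textbf{15}, 643 (2003).
\bibitem{cascade} V. Giovannetti and G. M. Palma, Phys. Rev. Lett. \textbf{108}, 040401 (2012).
\bibitem{landau} H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. \textbf{40}, 65 (1961).
\end{thebibliography}

\onecolumngrid

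\section{Appendix A. Markovian environment: derivation of Theorem~\ref{th:markov}}

A collision with a fresh maximally mixed qubit maps an operator $O$ on a monomer to $c^2O+s^2(\Tr O)\mathbf I/2$. The collisions of one iteration therefore apply the depolarising channel
\begin{equation}
O\mapsto\lambda O+(1-\lambda)(\Tr O)\,\mathbf I/2
\end{equation}
to each monomer. Just before $G_k$, every monomer beyond $k$ is uncorrelated with the rest, and is in the state $\omega_k=(\mathbf I+\lambda^kZ)/2$. The state of the chain always commutes with its excitation number, so all one-monomer marginals are diagonal.

\textit{Creation of coherence}.--
Let $d_k$ be the occupation of monomer $k$ minus that of monomer $k+1$, just before $G_k$. Then $d_1=\lambda$. The gate raises the occupation of monomer $k+1$ above that of monomer $k+2$ by $\tau_kd_k$, and depolarisation multiplies this difference by $\lambda$. Thus $d_k=\lambda^k\prod_{i<k}\tau_i$.

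Just before $G_j$, the pair $(j,j+1)$ is in a diagonal state, in which the probabilities of $\ket{10}$ and $\ket{01}$ differ by $d_j$. Just after it, therefore,
\begin{equation}
|\av{\sigma_j^\dagger\sigma_{j+1}}|=\sqrt{\tau_j(1-\tau_j)}\;\lambda^j\prod_{i<j}\tau_i.
\label{eq:create}
\end{equation}

\textit{Propagation of coherence}.--
Remove a global phase so that $G_i\ket{00}=\ket{00}$, and write
\begin{equation}
G_i\ket{10}=u_{11}\ket{10}+u_{21}\ket{01},\qquad
G_i\ket{01}=u_{12}\ket{10}+u_{22}\ket{01}.
\end{equation}
The energies of $\ket{00}$ and $\ket{11}$ under $H_i$ sum to zero, and the one-excitation block of $H_i$ is traceless. Hence $G_i\ket{11}=(\det u)\ket{11}$. Unitarity gives $\overline{u_{12}}\det u=-u_{21}$ and $\overline{u_{22}}\det u=u_{11}$. The two populations of $\omega_i$ have difference $\lambda^i$ and sum 1, so
\begin{equation}
\Tr_i\big[G_i(\ket1\bra0\otimes\omega_i)G_i^\dagger\big]=\lambda^iu_{21}\ket1\bra0,\qquad
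\Tr_{i+1}\big[G_i(\ket1\bra0\otimes\omega_i)G_i^\dagger\big]=u_{11}\ket1\bra0.
\end{equation}
Both of these reduced channels send diagonal operators to diagonal operators.

Now follow the coherence of Eq.~\eqref{eq:create}. Each gate with $j<i<m$ passes it from the pair $(j,i)$ to the pair $(j,i+1)$, with a factor of modulus $\lambda^i\sqrt{\tau_i}$. The gate $G_m$, if it is applied, contributes $\sqrt{1-\tau_m}$. Later gates act on neither $j$ nor $m$. Each of the $K-j$ rounds of collisions after $G_j$ contributes $\lambda^2$. The product of these factors is Eq.~\eqref{eq:exact}. If $m>K+1$, monomer $m$ is still uncorrelated and diagonal, and the coherence vanishes.

\textit{The upper bound}.--
For admissible operators,
\begin{equation}
L_A^\dagger L_B+L_AL_B^\dagger=\tfrac12\big[L_A(0)L_B(0)+L_A(\tfrac\pi2)L_B(\tfrac\pi2)\big]
\end{equation}
has norm at most 1. A phase can be absorbed in $L_B$, so the fringe amplitudes of two states $\rho$ and $\rho'$ differ by at most $\|\rho-\rho'\|_1$. All distances below are in this norm.

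We claim that, just before $G_k$, the state of monomers $1,\dots,k$ is within $k\lambda^k$ of a state $\chi\otimes\mathbf I/2$, where the last factor is monomer $k$. For $k=1$ the state is $(\mathbf I-\lambda Z)/2$, and the claim holds.

Suppose that it holds for $k$. Since $\|\omega_k-\mathbf I/2\|_1=\lambda^k$, the state of monomers $1,\dots,k+1$ is within $(k+1)\lambda^k$ of $\chi\otimes\mathbf I/2\otimes\mathbf I/2$. The latter state is invariant under $G_k$. After $G_k$ and the depolarisation of the first $k$ monomers, we thus have a state $\rho$ within $(k+1)\lambda^k$ of some $\chi'\otimes\mathbf I/2$. Depolarising monomer $k+1$ gives $\lambda\rho+(1-\lambda)(\Tr_{k+1}\rho)\otimes\mathbf I/2$. This is within $(k+1)\lambda^{k+1}$ of $[\lambda\chi'+(1-\lambda)\Tr_{k+1}\rho]\otimes\mathbf I/2$, which proves the claim.

In particular, just after $G_\ell$, the whole chain is within $(\ell+1)\lambda^\ell$ of a product state across the cut $\ell$ whose $B$ factor commutes with $n_B$. Later operations preserve both of these properties and do not increase the distance. Such a product has $\av{L_B}=0$, and hence zero fringe amplitude. For $K<\ell$ the state of the chain is itself of this form. This proves Eq.~\eqref{eq:decay}. \hfill$\square$

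\section{Appendix B. Non-Markovian environment: derivation of Theorem~\ref{th:memory}}

Collisions on disjoint pairs of qubits commute. We may therefore reorder the collisions of an iteration into $R$ \textit{passes}, in each of which one reservoir qubit meets the monomers $1,\dots,N$ in order. This is the structure of a cascaded collision model \cite{cascade}, except that here the same qubits return in every iteration.

The initial state is a uniform mixture over the $2^R$ configurations of the reservoir. Let $r_K$ be the mean number of excitations in the reservoir after iteration $K$. In the branch where the reservoir starts empty there is exactly one excitation, and the chain and reservoir are in a pure state $\psi_K$. Let $\psi_K(j)$ be its amplitude on monomer $j$, and $r_K^0$ its weight on the reservoir. Then $2^{-R}r_K^0\le r_K$.

We first show that the reservoir is almost always empty, and that $\psi_K$ spends only a bounded time on each monomer. We then show that $\psi_K$ cannot be localised twice in succession, and convert this into a fringe amplitude.

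\textit{One pass}.--
Take any state of the chain and reservoir, with mean total excitation number $\nu$. Let $n_j$ be the mean occupation of monomer $j$ at the start of a pass. Let $f_j$ be that of the moving qubit after it meets monomer $j$, and $f_0$ its value at the start. The collision changes the occupation of monomer $j$ by $f_{j-1}-f_j$.

If $\sigma_f$ lowers the moving qubit, then $\sigma_fP=c\,\sigma_f+is\,S\sigma_j$. Apply this identity to a purification of the state just before the collision. The triangle inequality gives
\begin{equation}
\sqrt{f_j}\le c\sqrt{f_{j-1}}+s\sqrt{n_j},\qquad
s\sqrt{n_j}\le\sqrt{f_j}+c\sqrt{f_{j-1}}.
\end{equation}
We square these, using the Cauchy--Schwarz inequality and $s^2=(1-c)(1+c)$:
\begin{align}
f_j&\le c\,f_{j-1}+(1+c)\,n_j,\label{eq:up}\\
(1-c)\,n_j&\le f_j+c\,f_{j-1}.\label{eq:down}
\end{align}
Put $F=\sum_{j=0}^{N-1}f_j$. Summing Eq.~\eqref{eq:up} over $j=1,\dots,N$ gives $(1-c)F\le f_0+(1+c)\sum_jn_j\le(1+c)\nu$. Thus $F\le v\nu$.

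\textit{Occupation of the reservoir}.--
Consider the moment $D=\sum_{j=1}^Nj\av{\sigma_j^\dagger\sigma_j}$. A pass changes it by
\begin{equation}
\sum_{j=1}^Nj\,(f_{j-1}-f_j)=F-Nf_N\le v\nu-Nf_N.
\end{equation}
Each of the $N-1$ gates changes it by at most 1. Initially $D=1$, and $D$ is never negative. The values of $f_N$ in the $R$ passes of iteration $K$ add up to $r_K$. Summing over all $NR$ passes, we obtain
\begin{equation}
0\le1+(N-1)+NRv\nu-N\sum_{K=1}^Nr_K.
\end{equation}
The full mixture has $\nu=1+R/2$. The same argument applies to the one-excitation branch, with $\nu=1$. Hence
\begin{equation}
\sum_{K=1}^Nr_K\le Rv\big(1+\tfrac R2\big)+1,\qquad
\sum_{K=1}^Nr_K^0\le Rv+1.
\label{eq:empty}
\end{equation}
Call an iteration \textit{exceptional} if $r_K>2^{-R}\epsilon$. By Eq.~\eqref{eq:empty}, at most $N_0$ iterations are exceptional.

\textit{Time spent on one monomer}.--
In the one-excitation branch, let $\Phi_j$ be the sum of $f_j$ over all passes. The reservoir starts empty, and each of its qubits begins a pass with the occupation it had at the end of its previous one. So $\Phi_0\le Rv+1$, by Eq.~\eqref{eq:empty}.

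For $j\ge1$, the weight on monomers $1,\dots,j$ starts at 1 and changes by $f_0-f_j$ in each pass. Of the gates, only $G_j$ changes it, and by at most 1. It remains non-negative, so $\Phi_j\le\Phi_0+2\le Rv+3$.

In the first pass of iteration $K+1$ we have $n_j=|\psi_K(j)|^2$. Summing Eq.~\eqref{eq:down} over all passes therefore gives, for every monomer $j$,
\begin{equation}
\sum_{K=0}^{N-1}|\psi_K(j)|^2\le\frac{\Phi_j+c\,\Phi_{j-1}}{1-c}\le v(Rv+3).
\label{eq:dwell}
\end{equation}

\textit{Spreading of the excitation}.--
Let $e_j$ be the state with a single excitation, on monomer $j$. Divide each collision by $e^{i\eta}$, so that it fixes $\ket{00}$. It then maps the amplitude $x_j$ on the monomer, and the amplitude $y_{j-1}$ on the moving qubit, to
\begin{equation}
x_j'=ax_j+by_{j-1},\qquad y_j=bx_j+ay_{j-1},\qquad a=ce^{-i\eta},\quad b=ise^{-i\eta}.
\end{equation}
If $y_0=0$, a pass multiplies the polynomial $\sum_jx_jz^j$ by the power series
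\begin{equation}
a+\frac{b^2z}{1-az}=e^{-i\eta}\,\frac{c-w}{1-cw},\qquad w=e^{-i\eta}z,
\end{equation}
and discards the powers above $z^N$. If an iteration starts from $e_j$, each of its passes has $y_0=0$. By Eq.~\eqref{eq:beta}, the $R$ passes leave an amplitude of modulus $|\beta_{m-j}|$ on monomer $m\ge j$, and none on monomers $m<j$.

The gate that follows mixes only two adjacent monomers. By the Cauchy--Schwarz inequality, the unitary $U$ of any complete iteration therefore obeys
\begin{equation}
|\bra{e_m}U\ket{e_j}|\le\gamma\qquad\text{for all monomers }j,m.
\end{equation}
Let $\mu_K=\max_j|\psi_K(j)|^2$. The angle $\arccos|\av{\phi|\phi'}|$ between unit vectors is unitarily invariant and satisfies the triangle inequality. Apply it to $Ue_j$, $\psi_{K+1}=U\psi_K$ and $e_m$, where $j$ and $m$ attain $\mu_K$ and $\mu_{K+1}$. We obtain an uncertainty relation of the Landau--Pollak type \cite{landau},
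\begin{equation}
\arccos\sqrt{\mu_K}+\arccos\sqrt{\mu_{K+1}}\ge\arccos\gamma.
\end{equation}
One of the two angles on the left is at least $\frac12\arccos\gamma$. So, of any two consecutive values of $K$, at least one satisfies
\begin{equation}
\mu_K\le\frac{1+\gamma}{2}=1-3\epsilon.
\label{eq:spread}
\end{equation}
Call an iteration \textit{good} if it satisfies Eq.~\eqref{eq:spread} and is not exceptional.

\textit{The fringe amplitude at a good iteration}.--
Fix a good $K$. Then $r_K^0\le\epsilon$, so $\psi_K$ has weight at least $1-\epsilon$ on the chain. Let $j_-$ be the smallest index such that the monomers $j\le j_-$ carry weight at least $\epsilon$. Let $j_+$ be the largest index such that the monomers $j\ge j_+$ do so. The monomers below $j_-$ carry less than $\epsilon$, and so do those above $j_+$. Since $\epsilon\le1/6$,
\begin{equation}
\sum_{j=j_-}^{j_+}|\psi_K(j)|^2>1-3\epsilon\ge\frac12.
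\label{eq:band}
\end{equation}
By Eq.~\eqref{eq:spread}, no single monomer carries this much weight. Hence $j_-<j_+$.

Take any cut with $j_-\le\ell<j_+$. The weights $W_A$ and $W_B$ on its two sides are each at least $\epsilon$, and their sum is at least $1-\epsilon$. Therefore $W_AW_B\ge\epsilon(1-2\epsilon)\ge2\epsilon/3$. Write the part of $\psi_K$ on the chain as
\begin{equation}
\ket{\tilde\psi}=\sqrt{W_A}\,\ket{\phi_A}+\sqrt{W_B}\,\ket{\phi_B},
\end{equation}
where $\phi_A$ and $\phi_B$ are normalised one-excitation states supported on $A$ and on $B$.

The one-photon block of the emitted state is $2^{-R}\ket{\tilde\psi}\bra{\tilde\psi}+\Xi$, where $\Xi\ge0$ comes from the other branches. Those branches contain at least two excitations, so they yield exactly one photon only if the reservoir is occupied. Thus $\Tr\Xi\le r_K\le2^{-R}\epsilon$. Since $\Xi$ is positive and $\phi_A\perp\phi_B$, we also have $2|\bra{\phi_B}\Xi\ket{\phi_A}|\le\Tr\Xi$.

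Choose $L_A=\ket{\mathrm{vac}}\bra{\phi_A}$ on side $A$ and $L_B=\ket{\mathrm{vac}}\bra{\phi_B}$ on side $B$. Only the one-photon block contributes to $\av{L_A^\dagger L_B}$, and so
\begin{equation}
V_\ell(K)\ge2^{-R}\big(2\sqrt{W_AW_B}-\epsilon\big)
\ge2^{-R}\sqrt\epsilon\,\Big(2\sqrt{\tfrac23}-\sqrt{\tfrac16}\Big)\ge\kappa.
\label{eq:fringe}
\end{equation}
Of two consecutive non-exceptional iterations, at least one is good. This proves (a).

\textit{Counting the cuts}.--
The set $\{0,\dots,N-1\}$ contains $\lfloor N/2\rfloor$ disjoint pairs of consecutive integers. Each pair has a member satisfying Eq.~\eqref{eq:spread}, and this member is not $0$, because $\mu_0=1$. Hence at least $\lfloor N/2\rfloor-N_0$ of the iterations $1,\dots,N-1$ are good.

Let $\mathcal C$ be the set of cuts with $\max_KV_\ell(K)\ge\kappa$. At most $2|\mathcal C|$ monomers are adjacent to a cut in $\mathcal C$. By Eqs.~\eqref{eq:band} and \eqref{eq:fringe}, these monomers carry more than half the weight of $\psi_K$ at every good iteration. Summing over the good iterations up to $N-1$ and using Eq.~\eqref{eq:dwell}, we find
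\begin{equation}
\tfrac12\big(\lfloor N/2\rfloor-N_0\big)\le2|\mathcal C|\,v(Rv+3).
\end{equation}
This is Eq.~\eqref{eq:cuts}, and proves (b). \hfill$\square$

\end{document}
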